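\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\rot}{\intercal}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Round}{\mathtt{Round}}
\newcommand{\Sparsify}{\mathtt{Sparsify}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title{\textbf{Linear-Sized Spectral Sparsification\\ by Sampling and a Gaussian Cutoff}}
\author{Claude}
\date{Autonomous unpublished manuscript}

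\begin{document}
\maketitle

\begin{abstract}
A $(1+\eps)$-spectral sparsifier of a graph is a reweighted subgraph that preserves the Laplacian quadratic form up to a factor $1\pm\eps$. Lee and Sun showed that, for a graph with $n$ vertices and $m$ edges, such a sparsifier with $O(n/\eps^2)$ edges can be found in $\tO(m/\eps^{O(1)})$ work and $\tO(1/\eps^{O(1)})$ depth. They also proved a version for sums of positive semi-definite matrices.

We give a short proof of both results, and the exponent of $1/\eps$ in our work and depth bounds is $2$. The algorithm (1) samples edges by effective resistance, without the usual logarithmic oversampling; (2) decides what fraction of each edge the sample should represent, by averaging an explicit function of four Gaussian vectors; and (3) repeats on what is left. The analysis consists of one entropy inequality, one linear recurrence and a convergent series. It uses no barrier function, semi-definite programming solver or partial colouring.
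\end{abstract}

\section{Introduction}

Many graph algorithms depend on their input only through its cuts, or through the quadratic form of its Laplacian. They become faster if the input is first replaced by a graph that has few edges and nearly the same values of these quantities. Bencz\'ur and Karger~\cite{BK} constructed such graphs for cuts, and Spielman and Teng~\cite{ST} for the whole quadratic form. A reweighted subgraph $H$ of a weighted undirected graph $G$ is a \emph{$(1+\eps)$-spectral sparsifier} of $G$ if the two Laplacians satisfy
\[
(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G .
\]

Batson, Spielman and Srivastava~\cite{BSS} proved that $O(n/\eps^2)$ edges always suffice for a graph on $n$ vertices, and Lee and Sun~\cite{LS17} attained this size in nearly-linear time. Their proof, like the later ones in~\cite{JRT,Vaughn}, has two layers. One argument shows that a good reweighting exists, and a separate optimisation routine searches for it approximately.

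In this paper the existence argument produces explicit weights, and the algorithm draws them directly. This gives a short proof of the theorem of Lee and Sun, in the following form.\footnote{The notation $\tO(\cdot)$ hides factors polylogarithmic in $m$, $n$ and $1/\eps$. If $m\le n/\eps^2$ the input is itself a valid output, so for simple graphs these factors are polylogarithmic in $n$. We have not optimised them, nor any constant.}

\begin{thm}\label{thm:graph}
There is a randomised algorithm that, given $0<\eps<1$ and a weighted undirected graph $G$ with $n$ vertices and $m$ edges, returns with high probability a $(1+\eps)$-spectral sparsifier of $G$ with $O(n/\eps^2)$ edges. It takes $\tO(m/\eps^2)$ work and $\tO(1/\eps^2)$ depth.
\end{thm}

The proof never uses the fact that the Laplacian of an edge has rank one, so it also gives the matrix theorem of~\cite{LS17}. Below, $\omega$ is the exponent of matrix multiplication.

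\begin{thm}\label{thm:matrix}
Let $M_1,\dots,M_m\in\R^{n\times n}$ be positive semi-definite, with sum $M$ and with $Z$ non-zero entries in total, and let $0<\eps<1$. There is a randomised algorithm that returns with high probability coefficients $c_i\ge0$, of which $O(n/\eps^2)$ are non-zero, such that
\[
(1-\eps)M\preceq\sum_{i=1}^m c_iM_i\preceq(1+\eps)M .
\]
It takes $\tO\big(n^\omega+(Z+n^2)/\eps^2\big)$ work and $\tO(1/\eps^2)$ depth.
\end{thm}

\subsection{Related work}

Spielman and Srivastava~\cite{SS} obtained $O(n\log n/\eps^2)$ edges in nearly-linear time by independent sampling according to effective resistances. The barrier method of~\cite{BSS} removed the logarithm in polynomial time. It was extended to summands of any rank in~\cite{dCSHS}, and accelerated in~\cite{ALO,LS15}. Lee and Sun~\cite{LS17} reached nearly-linear time by drawing a batch of edges and reweighting it with a packing semi-definite program. We take from them the plan of sampling first and correcting afterwards.

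A second line of work deletes a constant fraction of the edges at a time by partial colouring. It began with Reis and Rothvoss~\cite{RR20}, who recently also gave a volumetric proof with a polynomial-time algorithm~\cite{RR26}; see~\cite{LWZ} for a deterministic version. Jambulapati, Reis and Tian~\cite{JRT} implemented this approach in time $\tO(m/\eps^{3.5})$. The simplest nearly-linear time construction we know is the sign descent algorithm of Vaughn~\cite{Vaughn}, which runs in time $\tO(m/\eps^3)$ with small logarithmic factors. We compare it with ours in Section~\ref{sec:discussion}.

Several of our tools come from probability and statistics. Bounding a process uniformly through the Donsker--Varadhan inequality~\cite{DV} with Gaussian measures is the PAC-Bayesian method, used for covariance estimation in~\cite{CG,Zhi,OR} and elsewhere. The exponential moment bound we combine with it is that of Bercu and Touati~\cite{BT}. Replacing a positive semi-definite test matrix by Gaussian vectors with that covariance appears in robust mean estimation~\cite{DL}. Down-weighting a few terms to restore spectral concentration is the idea behind regularised random graphs~\cite{LLV} and spectral filtering~\cite{DHL}. Our averaging step has the form of a Frank--Wolfe step~\cite{FW}, and an even trace power is also the potential in~\cite{Vaughn}. What we believe to be new is the cutoff of Lemma~\ref{lem:cutoff}, its use as the step of an algorithm, and the resulting proof.

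\subsection{Organisation}

Section~\ref{sec:pre} fixes notation and states the results that we quote. Section~\ref{sec:overview} presents the algorithm, states four lemmas and derives the two theorems from them. The lemmas are proved in Section~\ref{sec:details}.

\section{Preliminaries}\label{sec:pre}

\subsection{Matrices}

We abbreviate positive semi-definite to \textsf{PSD}, and write $A\preceq B$ when $B-A$ is \textsf{PSD}. We use $\|A\|$ for the operator norm, $A^+$ for the pseudoinverse, $A\bullet B$ for $\tr(A^\rot B)$, and $A\oplus B$ for the block diagonal matrix with blocks $A$ and $B$. Let $X,H$ be symmetric $d\times d$ matrices. By H\"older's inequality for Schatten norms, a product of $k$ factors $H$ and $l$ factors $X$, in any order, has trace at most $\|H\|^k\tr|X|^l$, where $|X|^0=I$.

\begin{lem}[Matrix Chernoff bound, {\cite[Theorem 1.1]{Tropp}}]\label{lem:chernoff}
Let $Q_1,\dots,Q_m$ be independent random $d\times d$ matrices with $0\preceq Q_i\preceq I$ and $\sum_i\E Q_i\preceq\mu I$. Then $\Prob\big[\|\sum_iQ_i\|\ge w\big]\le d\,(\ce\mu/w)^w$ for all $w\ge\mu$.
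\end{lem}

The next lemma is needed only for Theorem~\ref{thm:matrix}.

\begin{lem}[\cite{KP,Eberly}]\label{lem:dense}
Given a real $n\times n$ matrix, one can compute with high probability a maximal linearly independent set of its columns, and its inverse if it is non-singular, in $\tO(n^\omega)$ work and polylogarithmic depth.
\end{lem}

\subsection{Graph Laplacian}

Give each edge $i=\{u,v\}$ of weight $w_i>0$ the vector $b_i=\sqrt{w_i}(\mathbf e_u-\mathbf e_v)$, and let $B\in\R^{m\times n}$ have rows $b_i^\rot$. The Laplacian is $L_G=B^\rot B=\sum_ib_ib_i^\rot$, so a graph is an input to the matrix problem with $M_i=b_ib_i^\rot$. We may assume that $G$ is simple and connected. Indeed, parallel edges can be merged and isolated vertices deleted, and identifying one vertex from every component leaves the sparsification problem unchanged.

We need only a constant-factor preconditioner. The following one is built by random sampling and does not rely on linear-sized sparsifiers.

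\begin{lem}[{\cite[Lemma 3.2, Theorems 3.9 and 3.10]{SZ}}]\label{lem:solver}
In $\tO(m)$ work and polylogarithmic depth one can construct, with high probability, a symmetric linear operator $S$ with $\ce^{-1}L_G^+\preceq S\preceq\ce L_G^+$. Applying $S$ to a vector takes $\tO(m)$ work and polylogarithmic depth.
\end{lem}

\subsection{Gaussian vectors and other notation}

Let $z\sim\Nor(0,\Sigma)$, $A\succeq0$ and $a=A\bullet\Sigma$. Then $z^\rot Az$ is distributed as $\sum_l\mu_lg_l^2$, where the $g_l$ are independent standard Gaussians and the $\mu_l\ge0$ are the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$, whose sum is $a$. Hence, for $s\ge0$,
\begin{equation}\label{eq:gauss}
\E[z^\rot Az]=a,\qquad \E[(z^\rot Az)^2]\le3a^2,\qquad
\E\big[\ce^{-sz^\rot Az}\big]=\prod_l(1+2s\mu_l)^{-1/2}\le(1+2sa)^{-1/2}.
\end{equation}
For $D\succeq0$, let $\rho$ and $\pi$ be the densities of $\Nor(0,I+D)$ and $\Nor(0,I)$. Their relative entropy is
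\begin{equation}\label{eq:kl}
\E_\rho\big[\ln(\rho/\pi)\big]=\tfrac12\big(\tr D-\ln\det(I+D)\big)\le\tfrac12\tr D .
\end{equation}

We write $\nnz(c)$ for the number of non-zero entries of $c$. High probability means $1-O(n^{-C})$ for any fixed $C$. Arithmetic on real numbers, roots, exponentials, and uniform or Gaussian draws have unit cost.

\section{Overview of our algorithm}\label{sec:overview}

After a change of variables, described in Lemma~\ref{lem:implement}, both theorems are instances of the following problem with $N=O(n)$.

\begin{prob}\label{prob:main}
We are given $0<\eps<1$, $N\ge1$, \textsf{PSD} matrices $A_1,\dots,A_m\in\R^{d\times d}$ and numbers $t_i>0$ with
\begin{equation}\label{eq:input}
\sum_iA_i\preceq I\qquad\text{and}\qquad t_i\ge\tr A_i\ \text{ for all }i .
\end{equation}
Assuming $\sum_it_i\le N$, find $c\in\R^m_{\ge0}$ with $\nnz(c)=O(N/\eps^2)$ and $\|\sum_i(c_i-1)A_i\|=O(\eps)$.
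\end{prob}

We call $\tau=\sum_it_i$ the \emph{mass} of the input. The algorithm accesses the matrices through \emph{queries}. Given $g\in\R^d$, a query returns either the list $(g^\rot A_ig)_{i=1}^m$, or the vector $\sum_iy_iA_ig$ for chosen coefficients $y\in\R^m$.

For an accuracy $0<\delta\le1$, put $K=(192/\delta)^2$ and $p_i=\min\{1,Kt_i\}$, and draw independently
\begin{equation}\label{eq:sample}
\xi_i=\begin{cases}1/p_i&\text{with probability }p_i,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad \zeta_i=\xi_i-1 .
\end{equation}
This sample has the size we want, but it need not be a sparsifier. For the complete graph and constant $\delta$, it leaves a constant fraction of the vertices isolated. We therefore let the sample represent only a fraction $x_i\in[0,1]$ of each $A_i$:
\[
A_i\quad\text{is replaced by}\quad x_i\xi_iA_i+(1-x_i)A_i .
\]
The first terms form a sparse sum and go to the output. The second terms form a new input, of mass $\sum_i(1-x_i)t_i$. The error is $\sum_ix_i\zeta_iA_i$. It is enough to choose $x$ so that the error is $O(\delta)$ while the mass drops by a constant factor.

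\subsection{A Gaussian cutoff}

For a quadruple $z=(z_1,\dots,z_4)$ of vectors in $\R^d$, and for a \textsf{PSD} matrix $P$, define
\begin{equation}\label{eq:cutoff}
\chi_i(z)=\exp\Big(-\frac1{32t_i}\sum_{k=1}^4z_k^\rot A_iz_k\Big),\qquad
\theta_i(P)=\E[\chi_i(z)]\ \text{ for independent }z_k\sim\Nor(0,I+P).
\end{equation}
One should think of $P$ as marking the directions in which the sample is poor. The weight $\theta_i(P)$ is small when $A_i$ is heavy in these directions. Little mass is cut off: $\ce^{-y}\ge1-y$ and \eqref{eq:input} give
\begin{equation}\label{eq:loss}
\sum_i\big(1-\theta_i(P)\big)t_i\le\frac18\sum_iA_i\bullet(I+P)\le\frac{\tau+\tr P}8 .
\end{equation}
Our main lemma says that, with these weights, the sample is accurate in the marked directions. It holds for all $P$ at once, so $P$ may be chosen after seeing the sample.

\begin{lem}\label{lem:cutoff}
There is a function $\Gamma=\Gamma(\xi)\ge0$ with $\E[\Gamma]\le\tau$ such that, for every outcome $\xi$ and all symmetric $P,Y$ with $-P\preceq Y\preceq P$,
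\[
\sum_i\theta_i(P)\,\zeta_i\,A_i\bullet Y\le\frac\delta8\,(\tr P+\Gamma).
\]
\end{lem}

\subsection{One round of sampling}

Algorithm~\ref{alg:round} draws one sample and builds $x$ as a moving average of cutoffs. At every step, $P$ is formed from an even power $X^q$ of the current normalised error $X$. The matrices $X$ and $P$ are never written down. If $g,g'$ are independent standard Gaussian vectors, then
\[
\sqrt{1+\tau/d}\;g+\sqrt{\tau/d}\;X^{q/2}g'
\]
has exactly the distribution $\Nor(0,I+P)$, so a step takes $O(q)$ queries.

\begin{algorithm}[ht]
\caption{$\Round(\{A_i\},\{t_i\},\delta,q)$}\label{alg:round}
\begin{algorithmic}[1]
\State $\tau=\sum_it_i$, \ $T=\lceil32q^3/\delta^2\rceil$, \ $\eta=1/T$, \ $x=0$;
\State Draw $\xi$ and $\zeta$ as in \eqref{eq:sample};
\For{$s=0,\dots,T-1$}
\State Let $X=\delta^{-1}\sum_ix_i\zeta_iA_i$ and $P=(\tau/d)(I+X^q)$;
\State Draw independent $z_1,\dots,z_4\sim\Nor(0,I+P)$;
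\State $x_i\leftarrow(1-\eta)x_i+\eta\,\chi_i(z)$ for all $i$;
\EndFor
\State \textbf{Return} $(x,\xi)$.
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:round}
Assume \eqref{eq:input}, and let $q\ge6$ be even with $2^q\ge d$. Then $\Round$ returns $x\in[0,1)^m$ and $\xi$ with $\E[\nnz(\xi)]\le192^2\tau/\delta^2$. Moreover, there is an event $\mathcal E$ of probability at least $1-2^{-q}$ such that
\[
\E\Big[\one_{\mathcal E}\Big\|\sum_ix_i\zeta_iA_i\Big\|\Big]\le3\delta
\qquad\text{and}\qquad
\E\Big[\one_{\mathcal E}\sum_i(1-x_i)t_i\Big]\le\frac34\,\tau .
\]
\end{lem}

\subsection{Repeating on the remainder}

Algorithm~\ref{alg:sparsify} repeats this step, with $r_i$ recording the fraction of $A_i$ that is left. The mass falls geometrically, so round $j$ can afford the accuracy $\eps/j^2$. After logarithmically many rounds the remainder is small enough to discard.

\begin{algorithm}[ht]
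\caption{$\Sparsify(\{A_i\},\{t_i\},N,\eps)$}\label{alg:sparsify}
\begin{algorithmic}[1]
\State $J=\lceil4\ln(N/\eps)\rceil$, and $q$ is the least even integer with $2^q\ge64dJ$;
\State $c_i=0$ and $r_i=1$ for all $i$;
\For{$j=1,\dots,J$}
\State $(x,\xi)=\Round(\{r_iA_i\},\{r_it_i\},\eps/j^2,q)$;
\State $c_i\leftarrow c_i+r_ix_i\xi_i$, and then $r_i\leftarrow r_i(1-x_i)$, for all $i$;
\EndFor
\State \textbf{Return} $c$.
\end{algorithmic}
\end{algorithm}

On every run the algorithm makes $O(q^4J^5/\eps^2)$ queries, and between two queries it needs $O(m+d)$ work and logarithmic depth.

\begin{lem}\label{lem:sparsify}
There is an absolute constant $C_0$ such that, on every input to Problem~\ref{prob:main}, with probability at least $2/3$ the output of $\Sparsify$ satisfies $\nnz(c)\le C_0N/\eps^2$ and $\|\sum_i(c_i-1)A_i\|\le48\eps$.
\end{lem}

The remaining lemma is the usual change of variables. We discard any $M_i$ equal to zero.

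\begin{lem}\label{lem:implement}
In the setting of either theorem, one can with high probability set up query access to non-zero \textsf{PSD} matrices $A_1,\dots,A_m$ of dimension $d\le\max\{m,n\}$ with the following properties.
\begin{enumerate}
\item $\sum_iA_i\preceq I$ and $\sum_i\tr A_i\le n$.
\item If $\|\sum_iy_iA_i\|\le\gamma$, then $-\ce^4\gamma M\preceq\sum_iy_iM_i\preceq\ce^4\gamma M$.
\end{enumerate}
For graphs, the set-up and each query take $\tO(m)$ work. For matrices, the set-up takes $\tO(Z+n^\omega)$ work and each query $\tO(Z+n^2)$. All depths are polylogarithmic.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:matrix}]
Take the matrices of Lemma~\ref{lem:implement}. As in~\cite{SS}, we estimate their traces by random projection: let $t_i=\frac2k\sum_{l=1}^kg_l^\rot A_ig_l$ for $k=\lceil11\ln(20m)\rceil$ independent standard Gaussian vectors. Markov's inequality and \eqref{eq:gauss} with $s=1/(2\tr A_i)$ give
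\[
\Prob[t_i<\tr A_i]\le\ce^{k/4}\,2^{-k/2}\le\ce^{-k/11}\le\frac1{20m}.
\]
Also $\E[\sum_it_i]\le2n$, so $\sum_it_i\le N:=20n$ with probability at least $9/10$. Run $\Sparsify$ with $\eps'=\eps/(192\ce^4)$. By Lemma~\ref{lem:sparsify}, with overall probability more than $1/2$ the output has at most $C_0N/\eps'^2$ non-zeros, and its error matrix $R=\sum_i(c_i-1)A_i$ has norm at most $48\eps'$.

To amplify this probability, perform $O(\log n)$ independent trials in parallel and discard those with more non-zeros than the bound above. Among the rest, choose the one minimising $\|R^\ell g\|^{1/\ell}$, where $g$ is a fresh standard Gaussian vector and $\ell=\Theta(\log(nd))$. This quantity is within a factor $2$ of $\|R\|$, unless $\|g\|>2^\ell$ or the component of $g$ along a fixed eigenvector for the eigenvalue $\pm\|R\|$ has length below $2^{-\ell}$. The exception has probability at most $d4^{-\ell}+2^{-\ell}$. So with high probability the chosen trial has $\|R\|\le192\eps'=\eps/\ce^4$, and Lemma~\ref{lem:implement} gives the required spectral bounds. There are $\tO(1/\eps^2)$ queries in total, which gives the stated work and depth.
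\end{proof}

\subsection{Further discussion}\label{sec:discussion}

The proof in~\cite{LS17} uses two barrier arguments, a reduction to one-sided constraints, a packing solver and polynomial approximations of its potential. None of these appears above. Compared with Vaughn's proof~\cite{Vaughn}, three steps disappear.
\begin{itemize}
\item \emph{Barrier induction.} Vaughn shows that a descent direction exists by revealing random signs one at a time and tracking the inverses of two slack matrices. Lemma~\ref{lem:cutoff} needs no induction, and the weights in it are the ones the algorithm uses.
\item \emph{Frozen coordinates.} His walk must bring weights exactly to zero, so it freezes coordinates as it goes. The direction must then exist for every small frozen set, which takes a concentration inequality and a union bound. Our zeros come from the sample, and the fractional part passes to the next round.
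\item \emph{Gradient estimation.} He estimates the signs of a gradient and bounds the loss caused by wrong signs. We use $\chi(z)$ only through its mean, which is exactly $\theta(P)$. No estimation error arises inside a round, and four vectors per step suffice for every $\eps$.
\end{itemize}
In exchange we use constant-factor trace estimates and the matrix Chernoff bound, as in ordinary effective resistance sampling. The Chernoff bound only fixes the step size, so its logarithm enters the running time and not the number of edges. Vaughn's bound has much smaller logarithmic factors than ours, and the multiscale estimator that he uses for speed is not counted in this comparison.

\section{Detailed analysis}\label{sec:details}

\subsection{Analysis of the cutoff}

We write $\theta_i(P)\,A_i\bullet Y$ as a Gaussian average of a function $f_i$ that does not depend on $P$ or $Y$. A change of measure then handles all pairs $(P,Y)$ together.

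\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
For $(u,v,z)\in\R^d\times\R^d\times\R^{4d}$, put
\[
f_i(u,v,z)=\chi_i(z)\cdot u^\rot A_iv .
\]
Let $\pi$ be the standard Gaussian density on $\R^{6d}$. Given $P$ and $Y$, let $\rho$ be the density of $\Nor(0,I+D)$, where
\[
D=\begin{pmatrix}P&Y\\Y&P\end{pmatrix}\oplus P\oplus P\oplus P\oplus P .
\]
The first block is orthogonally similar to $(P+Y)\oplus(P-Y)$, so $D\succeq0$. Under $\rho$, each of the six vectors has covariance $I+P$, and $z_1,\dots,z_4$ are independent of each other and of $(u,v)$.

Let $a_i=A_i\bullet(I+P)$. By \eqref{eq:gauss} we have $\E_\rho[\chi_i^2]\le(1+a_i/(8t_i))^{-2}$. By Cauchy--Schwarz and \eqref{eq:gauss},
\[
\E_\rho[(u^\rot A_iv)^2]\le\E_\rho[(u^\rot A_iu)(v^\rot A_iv)]\le3a_i^2 .
\]
Independence now gives
\begin{equation}\label{eq:moments}
\E_\rho[f_i]=\theta_i(P)\,A_i\bullet Y,\qquad
\E_\rho[f_i^2]\le\frac{3a_i^2}{(1+a_i/(8t_i))^2}\le192\,t_i^2 .
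\end{equation}
The last bound does not depend on $P$; this is the reason for using four vectors in the cutoff.

The $\zeta_i$ have mean zero and variance $\sigma_i^2=1/p_i-1\le1/(Kt_i)$. Set $\lambda=\sqrt K/8=24/\delta$ and
\[
F=\sum_i\Big(\lambda\zeta_if_i-\frac{\lambda^2}2(\zeta_i^2+\sigma_i^2)f_i^2\Big),\qquad \Lambda=\E_\pi[\ce^F].
\]
Note that $\Lambda$ depends only on $\xi$. For all real $y$ we have $\ce^{y-y^2/2}\le1+y+y^2/2$. Indeed, the function $\ln(1+y+y^2/2)-y+y^2/2$ vanishes at $0$, and its derivative $y(2+y+y^2)/(2+2y+y^2)$ has the sign of $y$. Apply this with $y=\lambda\zeta_if_i$. At every fixed point $(u,v,z)$, independence of the $\zeta_i$ gives
\[
\E_\xi[\ce^F]\le\prod_i\Big(1+\frac{\lambda^2\sigma_i^2f_i^2}2\Big)\ce^{-\lambda^2\sigma_i^2f_i^2/2}\le1 .
\]
Hence $\E_\xi[\Lambda]\le1$, and so $\E_\xi[\ln\Lambda]\le0$.

For every $\xi$, $P$ and $Y$, Jensen's inequality and \eqref{eq:kl} give the Donsker--Varadhan bound
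\[
\E_\rho[F]=\E_\rho\big[\ln(\rho/\pi)\big]+\E_\rho\big[\ln(\ce^F\pi/\rho)\big]\le3\tr P+\ln\Lambda .
\]
Substituting \eqref{eq:moments} and $96\lambda^2=3K/2$, we obtain
\[
\lambda\sum_i\theta_i(P)\,\zeta_i\,A_i\bullet Y\le3(\tr P+\Gamma),\qquad\text{where}\quad
\Gamma=\frac{\ln\Lambda}3+\frac K2\sum_i(\zeta_i^2+\sigma_i^2)\,t_i^2 .
\]
This is the claimed inequality, since $3/\lambda=\delta/8$. Finally, $\E[\Gamma]\le K\sum_i\sigma_i^2t_i^2\le\tau$, and the case $P=Y=0$ shows that $\Gamma\ge0$.
\end{proof}

\subsection{Analysis of one round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We have $0\le x_i\le1-(1-\eta)^T<1$ and $\E[\nnz(\xi)]=\sum_ip_i\le K\tau$.

Let $\mathcal E$ be the event that $\|\sum_i|\zeta_i|A_i\|\le2q$. Either $p_i=1$ and $\zeta_i=0$, or $|\zeta_i|\le1/(Kt_i)$. In both cases $|\zeta_i|A_i\preceq I$ and $\E|\zeta_i|\le2$. By Lemma~\ref{lem:chernoff}, $\mathcal E$ fails with probability at most $d(\ce/q)^{2q}\le d4^{-q}\le2^{-q}$.

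Fix $\xi\in\mathcal E$ and consider the potential $\phi=\frac1d\tr X^q$. A step replaces $X$ by
\[
X'=(1-\eta)X+H,\qquad\text{where}\quad H=\frac\eta\delta\sum_i\chi_i(z)\zeta_iA_i .
\]
Since $0\le\chi_i\le1$, we have $\|H\|\le2q\eta/\delta$, and the choice of $\eta$ gives $(q\|H\|)^2\le q\eta/8\le1/8$. Expand $\tr(X')^q$ as a sum of $2^q$ products. By H\"older's inequality, a product with $k$ factors $H$ has trace at most $\|H\|^k\tr|X|^{q-k}\le\|H\|^k\,d(1+\phi)$. Moreover $\sum_{k\ge2}\binom qk\|H\|^k\le(q\|H\|)^2$, because $q\|H\|\le1$. The new potential therefore satisfies
\begin{equation}\label{eq:expand}
\phi'\le(1-\eta)^q\phi+\frac qd(1-\eta)^{q-1}X^{q-1}\bullet H+\frac{q\eta}8(1+\phi).
\end{equation}
Put $Y=(\tau/d)X^{q-1}$. Then $-P\preceq Y\preceq P$, because $|y|^{q-1}\le1+y^q$ for all real $y$, and $\tr P=\tau(1+\phi)$. Averaging over the four new vectors and applying Lemma~\ref{lem:cutoff},
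\[
\frac1d\,\E_z\big[X^{q-1}\bullet H\big]=\frac\eta{\delta\tau}\sum_i\theta_i(P)\,\zeta_i\,A_i\bullet Y\le\frac\eta8\Big(1+\phi+\frac\Gamma\tau\Big).
\]
The right-hand side is non-negative, and $(1-\eta)^q\le1-q\eta/2$. Thus \eqref{eq:expand} gives the recurrence
\[
\E_z[\phi']\le\Big(1-\frac{q\eta}4\Big)\phi+\frac{q\eta}4\Big(1+\frac\Gamma{2\tau}\Big).
\]
Initially $\phi=0$, so $\E[\phi\mid\xi]\le1+\Gamma/(2\tau)$ after any number of steps. As $\Gamma\ge0$ and $\E[\Gamma]\le\tau$, it follows that
\begin{equation}\label{eq:phi}
\E[\one_{\mathcal E}\,\phi]\le3/2\qquad\text{at all times.}
\end{equation}

Both claims follow from \eqref{eq:phi}. First, $\|X\|^q\le d\phi$, so Jensen's inequality gives $\E[\one_{\mathcal E}\|X\|]\le(3d/2)^{1/q}\le3$ at the end. This is the error bound. Second, let $h_s$ be the value of $\E[\one_{\mathcal E}\sum_i(1-x_i)t_i]$ after $s$ steps. By \eqref{eq:loss} and \eqref{eq:phi},
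\[
h_{s+1}\le(1-\eta)h_s+\frac{\eta\tau}8\,\E\big[\one_{\mathcal E}(2+\phi)\big]\le(1-\eta)h_s+\frac{\eta\tau}2 .
\]
Since $h_0\le\tau$, we get $h_T\le\frac\tau2+(1-\eta)^T\frac\tau2\le\frac34\tau$.
\end{proof}

\subsection{Analysis of the repetition}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Throughout the algorithm $0<r_i\le1$. Hence the input of each round satisfies \eqref{eq:input}, and Lemma~\ref{lem:round} applies conditionally on the earlier rounds. Let $\mathcal G_j$ be the event that the events $\mathcal E$ of the first $j$ rounds all occur, and let $\tau_j$ be the value of $\sum_ir_it_i$ after $j$ rounds. Then $\Prob[\mathcal G_J]\ge1-J2^{-q}\ge63/64$, and by induction $\E[\one_{\mathcal G_j}\tau_j]\le(3/4)^jN$.

The matrix $\sum_i(c_i+r_i-1)A_i$ starts at zero, and a round changes it by exactly that round's error $\sum_ix_i\zeta_ir_iA_i$. The discarded remainder $\sum_ir_iA_i$ has norm at most $\tau_J$. Therefore
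\begin{align*}
\E\Big[\one_{\mathcal G_J}\Big\|\sum_i(c_i-1)A_i\Big\|\Big]&\le\sum_{j\ge1}\frac{3\eps}{j^2}+\Big(\frac34\Big)^JN\le6\eps,\\
\E\big[\one_{\mathcal G_J}\nnz(c)\big]&\le\sum_{j\ge1}\frac{192^2j^4}{\eps^2}\Big(\frac34\Big)^{j-1}N=O\Big(\frac N{\eps^2}\Big).
\end{align*}
By Markov's inequality, with probability at least $1-\frac1{64}-\frac18-\frac18>\frac23$ the event $\mathcal G_J$ holds and neither quantity exceeds eight times its bound.
\end{proof}

\subsection{Implementing the queries in nearly-linear time}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
We take $A_i=C^\rot M_iC$, where $C\in\R^{n\times d}$ satisfies
\begin{enumerate}
\item[(a)] $C^\rot MC\preceq I$;
\item[(b)] for every $v\in\R^n$ there is $g\in\R^d$ with $v-Cg\in\ker M$ and $\|g\|^2\le\ce^4\,v^\rot Mv$.
\end{enumerate}
Property 1 follows from (a), since $C^\rot MC$ has rank at most $n$. Every $M_i$ vanishes on $\ker M$, so in (b) we have $v^\rot M_iv=g^\rot A_ig$ for all $i$. This shows that $A_i\ne0$, and it gives property 2:
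\[
\Big|\sum_iy_i\,v^\rot M_iv\Big|\le\gamma\|g\|^2\le\ce^4\gamma\,v^\rot Mv .
\]
A query costs at most one product with each of $C$ and $C^\rot$, and one pass over the entries of the $M_i$. It remains to construct $C$.

\emph{Graphs.} Let $d=m$ and $C=\ce^{-1}SB^\rot$, with $S$ from Lemma~\ref{lem:solver}. The matrix $Q=BC$ is symmetric and satisfies $\ce^{-2}\Pi\preceq Q\preceq\Pi$, where $\Pi=BL_G^+B^\rot$ is the orthogonal projection onto the range of $B$. Hence $C^\rot L_GC=Q^2\preceq I$, which is (a). For (b), take $g=Q^+Bv$. Then $BCg=Bv$ and $\|g\|^2\le\ce^4\|Bv\|^2=\ce^4\,v^\rot L_Gv$.

\emph{Matrices.} Let $d$ be the rank of $M$. We find $C$ with $C^\rot MC=I$. This implies (a), and it implies (b) because $\R^n$ is then the direct sum of $\ker M$ and the range of $C$. Form $M$, and use Lemma~\ref{lem:dense} to find a maximal independent set of its columns. The corresponding principal submatrix is positive definite of order $d$, and we let the other rows of $C$ be zero. So we may assume that $M$ is positive definite. If $d=1$, take $C=M^{-1/2}$. Otherwise split the indices into two halves and put
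\[
C=\begin{pmatrix}I&-M_{11}^{-1}M_{12}\\0&I\end{pmatrix}(C_1\oplus C_2),
\]
where $C_1$ and $C_2$ are computed recursively and in parallel for $M_{11}$ and for $M_{22}-M_{21}M_{11}^{-1}M_{12}$. Then $C^\rot MC=I$. Each inverse comes from Lemma~\ref{lem:dense}, and can be checked by a multiplication and recomputed if wrong. The recursion has $O(\log n)$ levels, each taking $\tO(n^\omega)$ work and polylogarithmic depth.
\end{proof}

\end{document}
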